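# A short proof of the existence of Deligne–Mumford reductions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Landi proved that a quasi-separated, locally Noetherian algebraic stack with an adequate moduli space has a universal morphism to Deligne–Mumford stacks with affine diagonal. We give a short proof. The universal stack is an explicit inverse limit of relative spectra, and the inverse system is locally eventually constant because a certain torsor over a field is a single reduced point. The same argument gives Landi's general existence theorems for modular properties.

## 1. Introduction

Let $X$ be a quasi-separated, locally Noetherian algebraic stack with an adequate moduli space $\pi\colon X\to S$.

**Theorem A** (Landi [L, Theorem 1.1]). *There is an adequate moduli morphism $\Phi\colon X\to X_{\rm DM}$ over $S$, with $X_{\rm DM}$ a Deligne–Mumford stack with affine diagonal over $S$, such that*
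$$\Phi^*\colon \operatorname{Hom}(X_{\rm DM},Z)\to \operatorname{Hom}(X,Z)$$
*is an equivalence for every Deligne–Mumford stack $Z$ with affine diagonal.*

If $S$ has affine diagonal, or has it Zariski-locally, then so does $X_{\rm DM}$. One cannot ask for more, since $X_{\rm DM}=S$ when $X$ is an algebraic space.

**Previous work.** For stacks with finite inertia, factorizations of $\pi$ were studied by Abramovich–Temkin–Włodarczyk and Rydh [ATW, §2 and Appendix A]. Alper–Hall–Rydh [AHR, Theorem 7.22] gave a criterion, in terms of inertia, for factoring through a good moduli morphism.

To my knowledge, the only proof of Theorem A is Landi's. It has three parts.

1. Moduli morphisms that are good, or whose target has smooth stabilizers, are surjective on the stabilizers of points closed in their fibres. The proof uses homogeneous spaces and adequate homeomorphisms [L, Lemma 2.9].
2. The factorizations of $\pi$ form a directed poset. Its chains stabilize locally, the local bounds glue, and Zorn's lemma gives a maximum [L, Lemmas 2.4, 3.3, 3.8, 3.11, 3.23, Proposition 3.24, Corollary 3.25].
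3. Relative moduli spaces, constructed as quotients of groupoids of moduli spaces, show that the maximum is universal [L, Theorems 4.3, 4.4].

**What is new.** We give a shorter proof, through the following statement about an arbitrary family of morphisms. Define the *hull* of a quasi-compact, quasi-separated morphism $f\colon X\to Z$ to be the induced morphism $X\to\operatorname{Spec}_Z f_*\mathcal O_X$.

**Theorem B.** *Let $(f_i\colon X\to Z_i)_{i\in I}$ be any class of $S$-morphisms to algebraic stacks with affine diagonal over $S$. Assume that $\pi$ is good or that every $Z_i$ is Deligne–Mumford. For finite $J\subset I$, let $Z_J$ be the fibre product over $S$ of the $Z_j$ with $j\in J$, and let $\varphi_J\colon X\to Y_J$ be the hull of $X\to Z_J$.*

*Then there is an adequate moduli morphism $\Phi\colon X\to Y$ over $S$, good if $\pi$ is, such that:*

- *every $f_i$ factors through $\Phi$;*
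- *over each quasi-compact open of $S$, the morphism $\Phi$ is isomorphic to some $\varphi_J$.*

Part 1 above is replaced by one computation with a torsor over a field (Proposition 3). Part 2 is replaced by the formula $Y=\varprojlim Y_J$. Part 3 becomes unnecessary, because we can map to $S\times Z$ instead of $Z$.

Three ideas are retained from [L]: taking the hull of a map to a product, using the descending chain condition in the inertia stack, and restricting to a closed residual gerbe. The last also appears in the proof of [AHR, Theorem 7.22]. We do not use that theorem, any result of [L], or any local structure theorem.

The whole proof of Theorems A and B is in §3. Section 4 derives the stronger and more general forms of Theorem A given in [L]. Section 5 gives a short version of Landi's counterexample to stabilization.

## 2. Conventions and quoted facts

Algebraic stacks are as in the Stacks Project, and "qcqs" means quasi-compact and quasi-separated. "Power" means positive power. Subscripts such as $X_V$ denote base change.

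A qcqs morphism $\varphi\colon X\to Y$ is *adequately affine* if, for every affine scheme $V\to Y$ and every surjection $\mathcal A\to\mathcal B$ of quasi-coherent algebras on $X_V$, each global section of $\mathcal B$ has a power that lifts to $\mathcal A$. It is *cohomologically affine* if each $\Gamma(X_V,-)$ is exact on quasi-coherent modules. Both notions are clearly stable under base change and under precomposition with affine morphisms. If $Y$ is affine, it suffices to test $V=Y$.

If in addition $\mathcal O_Y=\varphi_*\mathcal O_X$, then $\varphi$ is an *adequate* (respectively *good*) *moduli morphism*. It is called a *moduli space* when $Y$ is an algebraic space.

We write $K(\varphi)\subset I_X$ for the relative inertia, that is, the subgroup of automorphisms killed by $\varphi$. Its formation commutes with base change on $Y$.

We use four standard facts.

- **(F1)** Being an adequate or good moduli morphism is stable under flat base change and is fppf local on the target [A13, Proposition 4.7], [A14, Proposition 5.2.9].
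- **(F2)** An adequate moduli space $\pi$ is surjective and closed, and $\pi(C\cap C')=\pi(C)\cap\pi(C')$ for closed subsets $C,C'$ [A14, Theorem 5.3.1].
- **(F3)** An adequate moduli space is universal for morphisms to algebraic spaces [AHR, Theorem 3.12]. For Theorems A and B, the earlier case of targets with affine diagonal suffices [A14, Main Theorem (5)].
- **(F4)** A nonempty qcqs algebraic stack has a closed substack that is an fppf gerbe over a field, namely the residual gerbe at a closed point [R, Theorem B.2].

## 3. Proof of Theorems A and B

The first three statements need no Noetherian hypothesis. Lemma 1 is the usual graph argument; compare [A14, Lemma 4.2.3].

**Lemma 1.** *Let $f\colon X\to Z$ be an $S$-morphism, where $Z\to S$ has affine diagonal. Then $f$ is qcqs, and its hull $X\to Y$ is an adequate moduli morphism, good if $\pi$ is.*

*Proof.* The morphism $f$ is the composite of its graph $X\to X\times_SZ$, which is affine, and a base change of $\pi$. So $f$ is adequately affine, and it is cohomologically affine if $\pi$ is good. The same applies to $X\to Y$, since $Y\to S$ also has affine diagonal. By construction, $\mathcal O_X$ pushes forward to $\mathcal O_Y$. ∎

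**Lemma 2.** *Let $X\to\operatorname{Spec}A$ be an adequate moduli space, $R$ an $A$-algebra, and $\mathcal E$ a quasi-coherent quotient algebra of $\mathcal O_X\otimes_AR$. Then every global section of $\mathcal E$ has a power that comes from $R$. If the moduli space is good, the section itself comes from $R$.*

*Proof.* Write $R$ as a quotient of a polynomial $A$-algebra $P$. Since $X$ is qcqs and $P$ is a free $A$-module, $\Gamma(\mathcal O_X\otimes_AP)=P$. Apply the definition to the surjection $\mathcal O_X\otimes_AP\to\mathcal E$. ∎

**Proposition 3.** *Let $X\xrightarrow{\varphi}Y'\xrightarrow{q}Y$ be morphisms of algebraic stacks such that $\varphi$ and $q\varphi$ are adequate moduli morphisms and $q$ has affine diagonal. Assume that $\varphi$ is good or that $Y'$ is Deligne–Mumford. If $K(\varphi)=K(q\varphi)$, then $q$ is an isomorphism.*

*Proof.* By (F1) we may work smooth-locally on $Y$ and assume that $Y$ is an affine scheme. Then $Y'$ has affine diagonal, and $\varphi$ kills all automorphisms. By (F3) it suffices to show that $Y'$ is an algebraic space. So let $y\in Y'(k)$ with $k$ algebraically closed. We must show that the affine algebraic group scheme $G=\underline{\operatorname{Aut}}(y)$ is trivial.

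The stack $X\times_{Y'}BG$ is qcqs, and it is nonempty by (F2). By (F4) it has a closed substack $C$ that is a gerbe over a field $L$. The projection $C\to BG$ kills all automorphisms, because $\varphi$ does and $BG\to Y'$ is faithful. It therefore factors through the sheaf of isomorphism classes of $C$, which is $\operatorname{Spec}L$. Let
$$\operatorname{Spec}B=\operatorname{Spec}L\times_{BG}\operatorname{Spec}k$$
be the resulting $G$-torsor over $L$. Thus $k\subset L\subset B$.

Now $C\otimes_LB=C\times_{BG}\operatorname{Spec}k$ is a closed substack of the fibre $X\times_{Y'}\operatorname{Spec}k$. Its ring of global functions contains $B$, by faithful flatness. Lift $y$ to a smooth affine chart of $Y'$ and apply Lemma 2 over that chart, with $R=k$.

- If $\varphi$ is good, we get $B=k$.
- If $Y'$ is Deligne–Mumford, we get that every element of $B$ has a power in $k$. Here $G$ is étale, so $B$ is reduced. Hence $B$ is a field algebraic over $k$, and again $B=k$.

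In both cases the identity map of $\operatorname{Spec}k$ is a $G$-torsor, so $G$ is trivial. ∎

**Proof of Theorem B.** By Lemma 1, each $\varphi_J$ is an adequate moduli morphism, good if $\pi$ is. Since $Y_J$ is affine over $Z_J$, it has affine diagonal over $S$, and it is Deligne–Mumford if the $Z_i$ are. In particular the inertia of $Y_J$ is separated, so $K(\varphi_J)$ is a closed substack of $I_X$.

For $J\subset J'$, the projection $Z_{J'}\to Z_J$ induces a canonical morphism $Y_{J'}\to Y_J$ under $X$. These morphisms have affine diagonal and form an inverse system, and $K(\varphi_{J'})\subset K(\varphi_J)$.

Let $U\subset S$ be a quasi-compact open. The stack $X_U$ is Noetherian, and so is its inertia, which is of finite type over it. Choose a finite set $J_U\subset I$ for which $K(\varphi_{J_U})_U$ is minimal. By Proposition 3,
$$(Y_J)_U\longrightarrow (Y_{J_U})_U\quad\text{is an isomorphism for every finite }J\supset J_U.\tag{$*$}$$

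Let $I_0\subset I$ be a set containing all the $J_U$, and form the limit of stacks
$$Y=\varprojlim_{J\subset I_0\text{ finite}}Y_J,\qquad \Phi=(\varphi_J)\colon X\to Y .$$
Limits commute with restriction to $U$, so $(*)$ gives $Y_U=(Y_{J_U})_U$. The opens $U$ cover $S$. Hence $Y$ is algebraic, and by (F1) $\Phi$ is an adequate moduli morphism, good if $\pi$ is.

The same formula shows that enlarging $I_0$ does not change $Y$. So every $f_i$ factors as $X\to Y\to Y_{\{i\}}\to Z_i$. ∎

**Proof of Theorem A.** Apply Theorem B to all $S$-morphisms from $X$ to Deligne–Mumford stacks with affine diagonal over $S$, and put $X_{\rm DM}=Y$. Locally on $S$ this is some $Y_J$, so it is Deligne–Mumford with affine diagonal over $S$.

Let $f\colon X\to Z$ be a morphism to a Deligne–Mumford stack with affine diagonal. Then $(\pi,f)\colon X\to S\times Z$ belongs to the family, so $f$ factors through $\Phi$.

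Full faithfulness of $\Phi^*$ is formal; compare [AHR, Lemma 7.23]. For $g,h\colon Y\to Z$, the morphism $E=\underline{\operatorname{Isom}}(g,h)\to Y$ is representable. Isomorphisms $g\simeq h$ are its sections, and isomorphisms $g\Phi\simeq h\Phi$ are $Y$-morphisms $X\to E$. For each smooth chart $V\to Y$, (F1) and (F3) give $\operatorname{Hom}_V(V,E_V)=\operatorname{Hom}_V(X_V,E_V)$. We conclude by descent. ∎

The last paragraph applies to every adequate moduli morphism $\Phi$ and every algebraic stack $Z$. So from now on we only need to prove that factorizations exist.

## 4. The general forms of the theorem

Say that a stack has *locally affine diagonal* if it is covered by open substacks with affine diagonal. Two further lemmas give the remaining existence statements of [L, §4.1].

**Lemma 4.** *If $Z$ has locally affine diagonal, every $f\colon X\to Z$ factors as $X\to Y\to Z$, where $X\to Y$ is an adequate moduli morphism over $S$, $Y\to S$ has affine diagonal, and $Y\to Z$ is representable.*

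*Proof.* Cover $Z$ by opens $Z_\alpha$ with affine diagonal. Put $C_\alpha=|X|\setminus f^{-1}(Z_\alpha)$ and $U_\alpha=S\setminus\pi(C_\alpha)$. Each fibre of $\pi$ is quasi-compact, so it misses a finite intersection of the $C_\alpha$. By (F2), the $U_\alpha$ therefore form an open cover of $S$.

So $(\pi,f)$ maps $X$ into the open substack $W=\bigcup U_\alpha\times Z_\alpha$ of $S\times Z$, and the preimage of $U_\alpha\times Z_\alpha$ is $X_{U_\alpha}$. By Lemma 1 over each $U_\alpha$, the hull $X\to Y$ of $X\to W$ is defined and is an adequate moduli morphism.

Since $X\to Y$ is surjective, $Y_{U_\alpha}$ is the preimage of $U_\alpha\times Z_\alpha$, and so is affine over it. Hence $Y\to S$ has affine diagonal. Finally, $Y\to W\to Z$ is representable. ∎

The next lemma is a case of [L, Lemma 2.4(3)]. We deduce it directly from Lemma 2.

**Lemma 5.** *If $\varphi\colon X\to Y$ is an adequate moduli morphism over $S$ and $Y\to S$ has affine diagonal, then $Y\to S$ is an adequate moduli space.*

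*Proof.* We may assume that $S$ is affine. Then $Y$ is quasi-compact with affine diagonal, and $\Gamma(\mathcal O_Y)=\Gamma(\mathcal O_X)=\Gamma(\mathcal O_S)$. We claim that, for each quasi-coherent algebra $\mathcal A$ on $Y$, the map $\Gamma(\mathcal A)\to\Gamma(\varphi^*\mathcal A)$ has two properties:

1. every element of the target has a power in the image;
2. if $r$ and $r'$ have the same image, then $r^N=r'^N$ for some $N\ge1$.

This suffices. Let $\mathcal A\to\mathcal B$ be surjective and $b\in\Gamma(\mathcal B)$. A power of $\varphi^*b$ lifts to $\Gamma(\varphi^*\mathcal A)$. By (1), a power of this lift comes from some $a\in\Gamma(\mathcal A)$. By (2) for $\mathcal B$, a power of $a$ lifts a power of $b$.

We first prove the claim after base change to a smooth chart $\operatorname{Spec}A\to Y$, where $\mathcal A$ is given by an $A$-algebra $R$. Then (1) is Lemma 2. For (2), take a surjection $P\to R$ from a polynomial $A$-algebra, choose lifts $p,p'\in P$ of $r,r'$, and put $Q=P\times_RP$. The sequence
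$$\mathcal O_X\otimes_AQ\longrightarrow(\mathcal O_X\otimes_AP)^2\xrightarrow{\ \text{difference}\ }\mathcal O_X\otimes_AR\longrightarrow0$$
is exact. So $(p,p')$ is a global section of the image of the first map, which is a quotient algebra of $\mathcal O_X\otimes_AQ$. By Lemma 2, some $(p^N,p'^N)$ lies in $Q$. This says that $r^N=r'^N$.

Now take a smooth surjection $V\to Y$ with $V$ affine, so that $V\times_YV$ is also affine. Property (2) can be checked on $V$. For (1), a power of the given section comes from some $a\in\mathcal A(V)$. The two pullbacks of $a$ to $V\times_YV$ have a common power by (2), so a power of $a$ descends to $Y$. ∎

**Corollary 6** ([L, Corollaries 4.6 and 4.5]).

1. *The stack $X_{\rm DM}$ has finite inertia, and Theorem A holds for all Deligne–Mumford stacks $Z$ with locally affine diagonal.*
2. *If $\pi$ is good, there is a good moduli morphism $X\to X_{\rm fi}$ that is initial among morphisms to stacks $Z$ with finite inertia whose adequate moduli space $Z\to T$ has affine diagonal.*

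*Proof.* (1) By Lemma 5, $X_{\rm DM}$ has adequate moduli space $S$. A stack with quasi-finite separated diagonal and an adequate moduli space has finite inertia [A14, Theorem 8.3.2]; apply this étale-locally on $S$. If $Z$ is Deligne–Mumford, so is the stack $Y$ of Lemma 4. Hence $X\to Y$ belongs to the family defining $X_{\rm DM}$.

(2) Apply Theorem B to all $S$-morphisms to stacks with finite inertia and affine diagonal over $S$. Finite inertia passes to products over $S$ and to sources of affine morphisms. So the resulting stack $X_{\rm fi}$ has finite inertia, and its moduli space is $S$ by Lemma 5. Given $X\to Z$, (F3) provides a morphism $S\to T$, and $X\to S\times_TZ$ belongs to the family. ∎

Following [L, Definitions 3.5 and 3.9], call a property $\mathcal P$ of algebraic stacks *modular* if:

- **(M1)** $S$ has $\mathcal P$;
- **(M2)** a stack that is affine over a stack with $\mathcal P$ has $\mathcal P$;
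- **(M3)** if $Y_1$ and $Y_2$ have $\mathcal P$ and adequate moduli space $S$, then $Y_1\times_SY_2$ has $\mathcal P$.

Call $\mathcal P$ *semi-local* if a directed union of quasi-compact open substacks has $\mathcal P$ exactly when all its members do.

**Theorem C.** *Let $\mathcal P$ be modular. Assume that $X$ is Noetherian or $\mathcal P$ is semi-local. Assume that $\pi$ is good or that stacks with $\mathcal P$ are Deligne–Mumford. Finally, assume one of the following.*

- *(a) Each $Z$ with $\mathcal P$ has locally affine diagonal, and every stack with locally affine diagonal that is representable over $Z$ has $\mathcal P$.*
- *(b) Each $Z$ with $\mathcal P$ has an adequate moduli space $Z\to T$ with affine diagonal, and $S\times_TZ$ has $\mathcal P$ for every morphism $S\to T$.*

*Then there is an initial morphism from $X$ to a stack with $\mathcal P$. It is an adequate moduli morphism, good if $\pi$ is.*

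*Proof.* Apply Theorem B to all adequate moduli morphisms $X\to Z_i$ over $S$ such that $Z_i$ has $\mathcal P$ and has affine diagonal over $S$.

Each $Y_J$ has $\mathcal P$, by induction on $J$. Indeed $Y_\emptyset=S$. For $i\notin J$, the stack $Y_{J\cup\{i\}}$ is affine over $Y_J\times_SZ_i$, since both are affine over $Z_J\times_SZ_i$. The stack $Y_J\times_SZ_i$ has $\mathcal P$ by Lemma 5 and (M3), so (M2) applies.

If $X$ is Noetherian, then $S$ is quasi-compact and $Y$ is some $Y_J$. If $\mathcal P$ is semi-local, then each $Y_U=(Y_{J_U})_U$ has $\mathcal P$. In both cases $Y$ has $\mathcal P$.

Finally, every morphism from $X$ to a stack $Z$ with $\mathcal P$ factors through a member of the family. In case (a), use Lemma 4; the intermediate stack has locally affine diagonal because $S$ does, by (M1). In case (b), use (F3) and take the hull of $X\to S\times_TZ$. ∎

Case (a) contains [L, Theorem 4.4], which assumes that $\mathcal P$ passes along all representable morphisms.

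Case (b) is [L, Theorem 4.1], with the condition on $S\times_TZ$ made explicit. That condition is used in the proof of [L, Lemma 4.2], and the statement is false without it. For example, over $\mathbb C$ let $G=\mathbb Z/2$ and $X=\mathbb P^1\times BG$, and let $\mathcal P$ be "affine over $\mathbb P^1$ or over $BG$". The only stack with $\mathcal P$ and moduli space $\mathbb P^1$ is $\mathbb P^1$ itself. So $\mathcal P$ is modular, and $\pi$ is the only candidate for the universal morphism. But the projection $X\to BG$ does not factor through $\pi$.

## 5. The hypothesis "good or Deligne–Mumford" is needed

Hulls also give a short proof of [L, Theorem 1.8], with no infinite field extensions or derivations. We use the character $n\mapsto1+n\epsilon$ of [RRZ, §4.5] and its rescalings.

**Proposition 7.** *Let $k$ be an infinite field of characteristic $p$. Put $R=k[\epsilon]/(\epsilon^2)$, $S=\operatorname{Spec}R$ and $X=B(\mathbb Z/p)_S$. There is a tower $\cdots\to Y_1\to Y_0=S$ of good moduli morphisms, with compatible adequate moduli morphisms $X\to Y_n$, that does not stabilize and whose limit is not algebraic.*

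*Proof.* For a finite additive subgroup $M\subset k$, let $D(M)=\operatorname{Spec}\bigoplus_{a\in M}Rt^a$ be the diagonalizable group with character group $M$. The formula $t^a(n)=1+na\epsilon$ defines a homomorphism $\mathbb Z/p\to D(M)$, hence a morphism $X\to BD(M)$. Its hull $X\to Y_M$ is an adequate moduli morphism by Lemma 1.

The pullback of $X$ along $S\to BD(M)$ is $[D(M)/(\mathbb Z/p)]$, where a generator acts by $t^a\mapsto(1+a\epsilon)t^a$. Taking invariants gives
$$Y_M=[\operatorname{Spec}A_M/D(M)],\qquad A_M=R\oplus\bigoplus_{0\ne a\in M}k\,\epsilon t^a .$$
For $M\subset M'$, the ring $A_M$ is the ring of invariants of the linearly reductive group $D(M'/M)$ in $A_{M'}$. So $Y_{M'}\to Y_M$ is a good moduli morphism.

The graded quotients $A_M\to k$ define compatible $k$-points of the $Y_M$, with stabilizers $D(M)_k$. Choose a chain $0=M_0\subsetneq M_1\subsetneq\cdots$ and put $Y_n=Y_{M_n}$. The stabilizers grow strictly, so the tower does not stabilize. The limit has a $k$-point with stabilizer $D(\bigcup M_n)_k$. This group is not locally of finite type, so the limit is not algebraic. ∎
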